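\documentclass[11pt,twoside]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{introthm}{Theorem~\ref{thm:main}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\Trop}{Trop}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\relint}{relint}
\DeclareMathOperator{\Spec}{Spec}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Critical Slopes of Sch\"on Varieties from the Torus Action}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Maximum likelihood estimation, tropical compactification, critical slopes, Poincar\'e--Hopf theorem}

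\begin{document}

\begin{abstract}
In this article, we give a short proof of a theorem of Sattelberger and van der Veer. For a sch\"on very affine variety, it determines the hyperplanes of data vectors along which critical points of the likelihood function escape to infinity. We use the torus action to glue the critical loci of all boundary strata into one vector bundle, and we count critical points with the classical Poincar\'e--Hopf theorem. The argument also describes the directions of escape for every data vector.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection*{Critical points at infinity}
Let $X$ be a smooth $n$-dimensional closed subvariety of the torus $\TT=(\CC^*)^p$, where $p\geq 2$, and let $F=(f_1,\dots,f_p)$ be the tuple of coordinate functions on $X$. A data vector $\alpha\in\CC^p$ defines the invariant form $\omega_\alpha=\sum_j\alpha_j\,dt_j/t_j$ on $\TT$. Its zeroes on $X$ are the critical points of the likelihood function $f_1^{\alpha_1}\cdots f_p^{\alpha_p}$. As $\alpha$ varies, they form the \emph{critical locus}
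\[
C_F=\{(x,\alpha)\in X\times\PP^{p-1}\mid \omega_\alpha\text{ vanishes on }T_xX\}.
\]
Sattelberger and van der Veer \cite{SV} introduced two objects that record how critical points leave $X$. Let $Y$ be a compactification of $X$ with boundary $E=Y\setminus X$.
\begin{itemize}
\item The closed set $S_F\subseteq\PP^{p-1}$ is the projection of $\overline{C_F}\cap(E\times\PP^{p-1})$, the closure being taken in $Y\times\PP^{p-1}$. Its components of codimension one are the \emph{critical slopes}.
\item The set $Q_{F,\alpha}\subseteq\ZZ^p$ consists of the vectors $\ord x=(\ord_tf_j(x(t)))_{j}$, where $(x(t),\beta(t))$ runs through the arcs in $Y\times\PP^{p-1}$ with generic point in $C_F$, with $x(0)\in E$, and with $\beta(0)=\alpha$.
\end{itemize}
Both only concern critical points that leave every compact subset of $X$, so the choice of $Y$ is immaterial.

\subsection*{Critical slopes of sch\"on varieties}
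Let $\Sigma$ be a fan with support $\Trop(X)$. From now on, $Y$ is the closure of $X$ in the toric variety $\TT^\Sigma$. It is complete \cite[Proposition 2.3]{Tev}. As in \cite[Section 3]{SV}, we assume that $X$ is \emph{sch\"on}, which means that the multiplication map
\[
m\colon\TT\times Y\longrightarrow\TT^\Sigma,\qquad (g,y)\longmapsto gy,
\]
is smooth. If this holds for one such fan, then it holds for all of them \cite[Theorem 1.5]{LQ}. The torus orbits $\cO_\sigma$, $\sigma\in\Sigma$, cut $Y$ into the strata $X_\sigma=Y\cap\cO_\sigma$. We write $v_\tau$ for the primitive generator of a ray $\tau$, and we put
\[
U_\sigma=\sigma^\perp\setminus\bigcup_{\sigma'\in\Sigma,\ \sigma'\supsetneq\sigma}(\sigma')^\perp .
\]
This is a dense open subset of the vector space $\sigma^\perp\subseteq\CC^p$.

\begin{introthm}
Let $\tau\in\Sigma$ be a ray such that some connected component of $X_\tau$ has non-zero Euler characteristic. Then $v_\tau\in Q_{F,\alpha}$ for all $\alpha\in\PP(U_\tau)$, and $\PP(\tau^\perp)\subseteq S_F$. Every critical slope is one of these hyperplanes.
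\end{introthm}

When $Y$ is smooth and $E$ has simple normal crossings, this is the main theorem of Sattelberger and van der Veer \cite[Theorem 3.7]{SV}, with an explicit set of general data vectors. Remark~\ref{rem:dictionary} translates between the two formulations.

\subsection*{The torus action}
The proof in \cite{SV} works with logarithmic forms on $Y$. It uses local coordinates to bound $S_F$ by residues, to restrict forms to the boundary, and to construct arcs. It also relies on the theorem of Franecki--Kapranov \cite{FK} and Huh \cite{Huh}, by which a general $\omega_\alpha$ has $|\chi(Z)|$ zeroes on a smooth very affine variety $Z$. Those authors prove it with characteristic cycles, and with resolution of singularities and logarithmic Chern classes, respectively.

We use none of these tools. Instead, we consider at each point $y\in Y$ the infinitesimal translations of the torus that move $y$ tangentially to $Y$. These spaces form a vector bundle because $m$ is smooth. They contain $\sigma$ along $X_\sigma$ because $\sigma$ acts trivially there. In Section~\ref{sec:bundle}, we read off $S_F$ and all the sets $Q_{F,\alpha}$ from this bundle. In Section~\ref{sec:count}, the same bundle supplies the boundary condition for the ordinary Poincar\'e--Hopf theorem, so that we can prove the count of zeroes rather than quote it. Section~\ref{sec:example} contains an example and is not needed for the proof.

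\subsection*{Earlier work}
Our bundle extends the Gauss map of \cite{FK} to the boundary, and it is not new. For smooth $Y$, it is the logarithmic tangent bundle, which appears in \cite{Tev}. Its annihilator is the bundle used in \cite[Section 3]{Huh} and \cite[Lemma 3.1]{SV}. What shortens the proof is its description by the action, which makes the fibers over the boundary visible without computation. For hypersurfaces, Gillen \cite{Gil} showed that, under a genericity condition, limits of logarithmic normals are parallel to faces of the Newton polytope.

The count in Proposition~\ref{prop:count} is, for general $\alpha$, a case of the theorem in \cite{FK,Huh}. Liu, Maxim, and Wang \cite{LMW} reproved that theorem by non-proper Morse theory, and Esterov \cite{Est} gave a proof with explicit tropical genericity conditions. Our argument borrows two classical ideas: comparing a logarithmic form with the differential of a distance function, as in Milnor's fibration theorem \cite{MilS}, and taking limit directions of the logarithm map, as in Bergman's work \cite{Ber}.

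\subsection*{Notation and conventions}
Varieties are complex, cones are strongly convex, and intersections are scheme-theoretic. An \emph{arc} is a morphism from $\Spec\CC[[t]]$. By Hensel's lemma, an arc in the target of a smooth morphism lifts through any given preimage of its center. We identify the Lie algebra of $\TT$ and its dual with $\CC^p$ by the bilinear pairing $\langle\ ,\ \rangle$. We use the following basic facts on toric varieties \cite[Section 3.2]{CLS}.
\begin{itemize}
\item The orbit $\cO_\sigma$ is the quotient of $\TT$ by the subtorus with Lie algebra $\CC\sigma$. Its closure is the union of the $\cO_{\sigma'}$ with $\sigma'\supseteq\sigma$.
\item The characters of $\cO_\sigma$ are the monomials $z^c$ with $c\in\sigma^\perp\cap\ZZ^p$. They are regular and non-zero on a neighborhood of $\cO_\sigma$ in $\TT^\Sigma$.
\item For $w\in\ZZ^p$, the curve $t^w=(t^{w_1},\dots,t^{w_p})$ has a limit in $\cO_\sigma$ as $t\to0$ if and only if $w\in\relint\sigma$.
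\end{itemize}
For $\alpha\in\sigma^\perp$, the form $\omega_\alpha$ descends to $\cO_\sigma$. We call the zeroes of its restriction to $X_\sigma$ the \emph{critical points of $\alpha$ on $X_\sigma$}.

\section{Critical points on the boundary strata}\label{sec:bundle}
In this section, we show that the limits of critical points on $X$ are exactly the critical points on the strata. We collect the latter in the set
\[
N=\bigcup_{\sigma\in\Sigma}\{(y,\alpha)\in X_\sigma\times\sigma^\perp\mid y\text{ is a critical point of $\alpha$ on }X_\sigma\}.
\]

\begin{lemma}\label{lem:bundle}
Each $X_\sigma$ is smooth of pure dimension $n-\dim\sigma$, and $N$ is a vector subbundle of $Y\times\CC^p$.
\end{lemma}

\begin{proof}
The first claim holds because $\TT\times X_\sigma=m^{-1}(\cO_\sigma)$ is smooth over $\cO_\sigma$ of relative dimension $n$.

For $\xi\in\CC^p$, let $\xi\cdot y\in T_y\TT^\Sigma$ be the infinitesimal action of $\xi$ at $y$. The differential of $m$ at $(1,y)$ is $(\xi,\eta)\mapsto\xi\cdot y+\eta$, so the first projection identifies its kernel with
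\[
L_y=\{\xi\in\CC^p\mid\xi\cdot y\in T_yY\}.
\]
Since $m$ is smooth, the $L_y$ form a subbundle $L$ of $Y\times\CC^p$. For $y\in X_\sigma$, the map $\xi\mapsto\xi\cdot y$ is the quotient map $\CC^p\to\CC^p/\CC\sigma=T_y\cO_\sigma$. Hence $L_y$ is the preimage of $T_yY\cap T_y\cO_\sigma=T_yX_\sigma$. Thus $\alpha$ annihilates $L_y$ if and only if $\alpha\in\sigma^\perp$ and $\omega_\alpha$ vanishes on $T_yX_\sigma$. This says that $N=L^\perp$.
\end{proof}

We call a non-zero cone $\sigma\in\Sigma$ \emph{critical for} $\alpha\in\PP^{p-1}$ if $\alpha\in\PP(\sigma^\perp)$ and $\alpha$ has a critical point on $X_\sigma$.

\begin{proposition}\label{prop:limits}
A point $\alpha\in\PP^{p-1}$ lies in $S_F$ if and only if some cone is critical for $\alpha$. Moreover,
\[
Q_{F,\alpha}=\bigcup_{\sigma\text{ critical for }\alpha}\ZZ^p\cap\relint\sigma .
\]
\end{proposition}

\begin{proof}
The projective bundle $\PP(N)$ restricts to $C_F$ over the dense open set $X$. Hence $\overline{C_F}=\PP(N)$, which is the first claim.

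Let $(x(t),\beta(t))$ be an arc as in the definition of $Q_{F,\alpha}$, with $w=\ord x$ and $x(0)\in X_\sigma$. Then $\sigma$ is critical for $\alpha$, since $(x(0),\alpha)\in\PP(N)$. As $x(t)$ is the product of $t^w$ and an arc in $\TT$, we have $w\in\relint\sigma$.

Conversely, let $y$ be a critical point of $\alpha$ on $X_\sigma$, where $\sigma\neq0$, and let $w\in\ZZ^p\cap\relint\sigma$. Choose $g\in\TT$ such that $gt^w\to y$ as $t\to0$. Lift this arc along $m$ to an arc $(h(t),x(t))$ in $\TT\times Y$ with center $(1,y)$. Then $x(t)=h(t)^{-1}gt^w$ has generic point in $X$, and $\ord x=w$. Lifting $x(t)$ to an arc in $\PP(N)$ with center $(y,\alpha)$ shows that $w\in Q_{F,\alpha}$.
\end{proof}

\section{Euler characteristics and critical slopes}\label{sec:count}
In this section, we count the critical points on a stratum and deduce the main theorem. We need two classical facts on vector fields.
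\begin{enumerate}[(a)]
\item (Poincar\'e--Hopf \cite[\S6]{MilT}) If a vector field on a compact manifold $M$ has isolated zeroes and points outward along $\partial M$, then its indices sum to $\chi(M)$.
\item (\cite[Theorem 7.1]{MilS}) The index of a holomorphic map $h\colon(\CC^d,0)\to(\CC^d,0)$ at an isolated zero is a positive integer. It is called the \emph{multiplicity} of the zero.
\end{enumerate}

\begin{proposition}\label{prop:count}
Let $Z$ be a connected component of $X_\sigma$, of dimension $d$. Every $\alpha\in U_\sigma$ has exactly $(-1)^d\chi(Z)$ critical points on $Z$, counted with multiplicity.
\end{proposition}

\begin{proof}
The case $d=0$ is trivial, so let $d>0$. After multiplying $\alpha$ by a general complex number, we may assume that $\Im\alpha\notin(\sigma')^\perp$ for all of the finitely many cones $\sigma'\supsetneq\sigma$. Let $\ell\colon\cO_\sigma\to\sigma^\perp\cap\RR^p$ be the logarithm map, defined by $\langle c,\ell(z)\rangle=\log|z^c|$ for $c\in\sigma^\perp\cap\ZZ^p$. On $Z$, consider
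\[
\theta=\Re\omega_\alpha\qquad\text{and}\qquad\rho=\tfrac12\|\ell\|^2 .
\]
The function $\rho$ is proper, and its differential at $z$ is the value of $\Re\omega_{\ell(z)}$ at $z$.

\smallskip
\emph{We claim that $\theta$ and $d\rho$ are linearly independent wherever $\rho$ is large.} Suppose that they are dependent at points $z_k$ with $\rho(z_k)\to\infty$, and put $u_k=\ell(z_k)/\|\ell(z_k)\|$. A complex linear form with zero real part is zero, so
\[
a_k\alpha+b_ku_k\in N_{z_k}\qquad\text{for some real $a_k,b_k$ with }a_k^2+b_k^2=1 .
\]
By compactness, we may assume that $(z_k,u_k,a_k,b_k)\to(y,u,a,b)$, where $y\in X_{\sigma'}$ for some $\sigma'\supsetneq\sigma$. Since $N$ is closed by Lemma~\ref{lem:bundle},
\[
a\alpha+bu\in N_y\subseteq(\sigma')^\perp .
\]
Taking imaginary parts gives $a=0$, and hence $u\in(\sigma')^\perp$. On the other hand, for $c\in(\sigma')^\perp\cap\ZZ^p$, the monomial $z^c$ is regular and non-zero at $y$. Thus $\langle c,\ell(z_k)\rangle$ is bounded, and $\langle c,u\rangle=0$. These $c$ span $(\sigma')^\perp$, so the real unit vector $u$ is orthogonal to itself. This contradiction proves the claim.

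\smallskip
Choose $r$ such that $\theta$ and $d\rho$ are independent on $\{\rho\geq r\}$. The critical points of $\alpha$ are the zeroes of $\theta$. They form a compact algebraic subset of the affine variety $Z$, so there are finitely many. The gradient flow of $\rho$ retracts $Z$ onto the compact manifold $M=\{\rho\leq r+1\}$, whence $\chi(M)=\chi(Z)$. Take a smooth function $\varphi$ on $Z$ that equals $0$ on $\{\rho\leq r\}$ and $1$ on $\partial M$. By the claim, $(1-\varphi)\theta+\varphi\,d\rho$ has the same zeroes as $\theta$. Its dual vector field, in any Riemannian metric, points outward along $\partial M$. By (a), the indices of $\theta$ sum to $\chi(Z)$.

Near a zero, write $\omega_\alpha|_Z=\sum_jh_j\,d\zeta_j$ in holomorphic coordinates. The Euclidean dual of $\theta$ is the vector field $(\bar h_1,\dots,\bar h_d)$, whose index is $(-1)^d$ times the multiplicity of $h$.
\end{proof}

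\begin{theorem}\label{thm:main}
Let $\tau\in\Sigma$ be a ray such that some connected component of $X_\tau$ has non-zero Euler characteristic. Then $v_\tau\in Q_{F,\alpha}$ for all $\alpha\in\PP(U_\tau)$, and $\PP(\tau^\perp)\subseteq S_F$. Every critical slope is one of these hyperplanes.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:count} and (b), a ray $\tau$ is critical for a given $\alpha\in\PP(U_\tau)$ if and only if some component of $X_\tau$ has non-zero Euler characteristic. In that case, Proposition~\ref{prop:limits} gives $v_\tau\in Q_{F,\alpha}$ and $\alpha\in S_F$. As $S_F$ is closed, it contains $\PP(\tau^\perp)$.

Let $B$ be the union of the $\PP(\sigma^\perp)$ with $\dim\sigma\geq2$, and let $\alpha\in S_F\setminus B$. By Proposition~\ref{prop:limits}, some cone is critical for $\alpha$. Since $\alpha\notin B$, this cone is a ray $\tau$ and $\alpha\in\PP(U_\tau)$. So $\tau$ is one of the rays in the statement. Hence $S_F$ is contained in the union of their hyperplanes and $B$, and $B$ has codimension at least two.
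\end{proof}

\begin{remark}\label{rem:dictionary}
In \cite{SV}, the compactification $Y$ is smooth and $E=\bigcup_iE_i$ has simple normal crossings. The theorem is phrased there in terms of $E_i^\circ=E_i\setminus\bigcup_{j\neq i}E_j$ and the orders $\ord_{E_i}(f_j)$. In this situation, the smoothness of $m$ implies that $\TT^\Sigma$ is smooth along $Y$ and that each $Y\cap\overline{\cO_\tau}$ is a smooth divisor, in which $X_\tau$ is dense. The $E_i$ are the connected components of these divisors. Hence the $E_i^\circ$ are exactly the connected components of the $X_\tau$, and
\[
\ord_{E_i}(f_j)=\ord_{\overline{\cO_\tau}}(t_j)=(v_\tau)_j\qquad\text{for }E_i^\circ\subseteq X_\tau .
\]
So Theorem~\ref{thm:main} is the version stated in the introduction of \cite{SV}.

The version in \cite[Section 3]{SV} assumes $\chi(X_\tau)\neq0$ instead. This is equivalent to our hypothesis, since $(-1)^{n-1}\chi(Z)\geq0$ for every component $Z$ of $X_\tau$ by Proposition~\ref{prop:count}. That version asserts $v_\tau\in Q_{F,\alpha}$ on an open set $V_\tau$ of data vectors having $|\chi(X_\tau)|$ critical points on $X_\tau$. This follows from Proposition~\ref{prop:limits}, for which one critical point suffices.
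\end{remark}

\section{Example: Two independent coins}\label{sec:example}
In this section, we illustrate the two hypotheses of Theorem~\ref{thm:main}, namely that $\alpha$ is general and that $X$ is sch\"on. Two independent coins with biases $x$ and $y$ give the sch\"on variety
\[
X=\{(x,1-x,y,1-y)\mid x,y\neq0,1\}\subseteq(\CC^*)^4 .
\]
Its tropical variety is the product of two tropical lines, with rays generated by $e_1$, $e_2$, $-e_1-e_2$ and $e_3$, $e_4$, $-e_3-e_4$. For the product fan, $Y=\PP^1\times\PP^1$, and each $X_\tau$ is a copy of $\PP^1$ minus three points. Hence all six rays contribute a critical slope. This agrees with the unique critical point
\[
x=\frac{\alpha_1}{\alpha_1+\alpha_2},\qquad y=\frac{\alpha_3}{\alpha_3+\alpha_4}.
\]
Now take $\alpha=(0:1:0:1)$. It is orthogonal to $\tau=\RR_{\geq0}e_1$, but it does not lie in $\PP(U_\tau)$. The form $\omega_\alpha$ restricts to $dy/(y-1)$ on $X_\tau$ and has no zero there. The same happens for $e_3$. The only critical cone is the one spanned by $e_1$ and $e_3$, whose stratum is a point. By Proposition~\ref{prop:limits},
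\[
Q_{F,\alpha}=\{ie_1+je_3\mid i,j\in\ZZ_{\geq1}\},
\]
and this set does not contain $e_1$.

Finally, embed the same surface in $(\CC^*)^3$ by $F'=(x,y,(1-x)(1-y))$. It again has $\PP^1\times\PP^1$ as a tropical compactification, now as the graph of a section of the line bundle of bidegree $(1,1)$. The boundary is reduced and has simple normal crossings. Its component $E_1=\{x=1\}$ has order vector $e_3$, and $\chi(E_1^\circ)=-1$. However, the stratum of the ray $e_3$ consists of two crossing lines, so this embedding is not sch\"on. At the critical point, the third coordinate equals
\[
\frac{\alpha_3^2}{(\alpha_1+\alpha_3)(\alpha_2+\alpha_3)} .
\]
For general $\alpha\in\PP(e_3^\perp)$, the set $Q_{F',\alpha}$ therefore contains only even multiples of $e_3$. Thus the sch\"on hypothesis cannot be replaced by the weaker requirement that $Y$ be smooth with reduced simple normal crossings boundary.

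\end{document}
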